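\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,tikz-cd}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{que}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\dbar}{\bar\partial}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}
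\DeclareMathOperator{\re}{Re}

\title{Root entropy of Anosov representations from cyclic Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bronstein, Davalo and Li proved that Higgs bundles in the minimal Slodowy slice have Anosov holonomy, with an estimate that degenerates when the Higgs field grows. For $\SL(N,\C)$ and $\Sp(2m,\C)$ we prove a uniform version of their theorem: the entropy of the Anosov root is less than $4$, whatever the genus, the rank and the Higgs bundle. On the slice for $\SL(N,\R)$ we obtain the optimal bound: the entropy is at most $2$, with equality only on the Fuchsian locus. As a consequence, every irreducible representation in the Bronstein--Davalo slice in $\SL(3,\R)$ has a limit set of Hausdorff dimension less than $3/2$, which was known only for small Higgs fields.
\end{abstract}

\maketitle

\section{Introduction}

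Let $X$ be a closed Riemann surface of genus at least $2$, with canonical bundle $\cK$ and fundamental group $\Gamma$. The non-Abelian Hodge correspondence \cite{Hit87,Sim88} attaches a representation of $\Gamma$ to each polystable Higgs bundle over $X$. It goes through a non-linear PDE, so that dynamical properties of the representation are hard to read off the Higgs bundle.

One such property is the Anosov property of Labourie \cite{Lab06}. Write $\sigma_1\geq\dots\geq\sigma_N$ for the singular values of a matrix and $|\gamma|$ for the word length. A representation $\rho:\Gamma\to\SL(N,\C)$ is \emph{projective Anosov} if $\frac{\sigma_2}{\sigma_1}(\rho(\gamma))$ decays exponentially in $|\gamma|$, see \cite{KLP17,BPS19}. Filip \cite{Fil21}, Zhang \cite{Zha24} and Bronstein--Davalo \cite{BD25} found families of cyclic Higgs bundles with Anosov holonomy outside of higher Teichm\"uller spaces. Recently Bronstein, Davalo and Li \cite[Theorem A]{BDL26} proved the Anosov property on the restricted Slodowy slice of the minimal $\mathfrak{sl}_2$-triple, for every complex simple group not of type $E_8$.

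The strength of the Anosov property is measured by the \emph{root entropy}
$$h(\rho)=\inf\Big\{t>0\;\Big|\;\sum_{\gamma\in\Gamma}\Big(\frac{\sigma_2}{\sigma_1}(\rho(\gamma))\Big)^t<\infty\Big\}.$$
It is finite for projective Anosov representations. Potrie and Sambarino \cite{PS17} showed that it equals $1$ on the whole Hitchin component, and their result was extended to other positive representations in \cite{PSW23}. These theorems rely on the regularity of the limit curve, which is not available in the minimal Slodowy slice.

The estimate of \cite{BDL26} gives $h(\rho)\leq 24/\epsilon$, where $-\epsilon$ is the maximum of the curvature of a metric on $X$ built from the harmonic metric. The number $\epsilon$ takes arbitrarily small values on the slice. This leaves the following problem.

\begin{que}
Is the root entropy bounded on the minimal Slodowy slice? If so, what is the best bound, and where is it attained?
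\end{que}

\subsection{Minimal Slodowy slice and root entropy}

Let $N\geq3$. A Higgs bundle in the restricted minimal Slodowy slice of $\SL(N,\C)$ has the form $\cE=\cL_+\oplus\cL_-\oplus\cV$ with $\det\cE$ trivial, where $\cL_+$ is a line bundle, $\cL_-=\cL_+\cK^{-1}$, and $\cV$ has rank $N-2$. Its Higgs field is $\varphi=\be+\br$, with $\be$ the tautological isomorphism and $\br=\mu+\nu$:
\begin{equation}\label{eq:slice}
\begin{tikzcd}
\cL_+\arrow[r,"\be"]&\cL_-\arrow[r,"\mu"]&\cV\arrow[ll,bend left,"\nu"]
\end{tikzcd}
\end{equation}
Here $\mu:\cL_-\to\cV\cK$ and $\nu:\cV\to\cL_+\cK$ are arbitrary holomorphic maps. In the standard representation, the bundles of the slice of $\Sp(2m,\C)$, $m\geq2$, also have this form \cite[Section 2.4]{BDL26}. For both groups, $\log(\sigma_1/\sigma_2)$ is a root for which \cite{BDL26} proves the Anosov property.

\begin{mainthm}\label{thm:complex}
Let $\rho:\Gamma\to\SL(N,\C)$ be the holonomy of a polystable Higgs bundle of the form \eqref{eq:slice}. There exists $\tau>0$ such that
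$$\sum_{\gamma\in\Gamma}\Big(\frac{\sigma_2}{\sigma_1}(\rho(\gamma))\Big)^4e^{\tau|\gamma|}<\infty.$$
In particular $\rho$ is projective Anosov and $h(\rho)<4$.
\end{mainthm}

The proof does not use the theorem of \cite{BDL26}, which it recovers for these groups. In the real case we can determine the best constant.

\begin{defn}
A Higgs bundle \eqref{eq:slice} belongs to the \emph{real slice} if $\cE$ has a holomorphic orthogonal structure for which $\varphi$ is symmetric, $\cL_+$ and $\cL_-$ are isotropic, and $\cV$ is orthogonal to both.
\end{defn}

Concretely, $\cL_+$ is a square root of $\cK$, $\cV$ is an orthogonal bundle and $\nu=\mu^t$. The holonomy then lies in $\SL(N,\R)$. For $N=3$ these are the bundles of \cite{BD25}, whose holonomies deform Barbot's reducible representations.

\begin{mainthm}\label{thm:real}
Let $\rho:\Gamma\to\SL(N,\R)$ be the holonomy of a polystable Higgs bundle in the real slice. Then
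$$h(\rho)\leq2,$$
with equality if and only if $\br=0$. If $\br\neq0$, Theorem \ref{thm:complex} holds with the exponent $2$ in place of $4$.
\end{mainthm}

The domination theorem \cite[Theorem B]{BDL26} bounds the top eigenvalue from below. It gives no control of the second one, and does not imply these statements.

\begin{rem}
No such bound holds on the connected set of Anosov representations around the slice. Let $\rho_0:\Gamma\to\SL(2,\R)$ be Fuchsian, with top eigenvalue of modulus $e^{\ell}$, and let $u\in H^1(\Gamma,\R)$. The representation $e^{u}\rho_0\oplus e^{-2u}$ is Anosov when $\sup3|u|/\ell<1$ \cite{Bar10}, and its eigenvalue gap is $\ell+3u$. Its root entropy tends to infinity as this supremum tends to $1$, because the pressure of a H\"older potential is strictly larger than its maximal ergodic average.
\end{rem}

\begin{rem}
Two parts of the question remain open. We expect that the best bound on the complex slice is also $2$, but we only prove that it lies in $[2,4]$. Our argument also requires $\cL_\pm$ to be line bundles, so that it does not cover the types $B$ and $D$ in general, nor the exceptional types.
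\end{rem}

\subsection{Limit sets}

Let $\Lambda_\rho$ be the limit set of $\rho$ in projective space.

\begin{maincor}\label{cor:dim}
In Theorem \ref{thm:complex} one has $\dim_H\Lambda_\rho<4$, and in Theorem \ref{thm:real} one has $\dim_H\Lambda_\rho<2$. On the real slice with $N=3$ and $\br\neq0$,
$$\dim_H\Lambda_\rho\leq\frac{1+h(\rho)}{2}<\frac32 .$$
\end{maincor}

Li, Pan and Xu \cite{LPX23} showed that the dimension is close to $3/2$ for irreducible representations near a Barbot representation, so the constant $3/2$ cannot be lowered. The closest earlier result is due to Yao and Zhang \cite[Section 1]{YZ26}. By a second variation argument, they prove the inequality $\dim_H\Lambda_\rho<3/2$ along each ray of this slice for $\br$ small. They also construct irreducible deformations, outside of the slice, whose limit set has dimension greater than $3/2$.

\subsection{Our techniques}

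The harmonic metric makes the three summands of $\cE$ orthogonal. Changing its sign on $\cV$ gives a hermitian form $F$ of signature $(2,N-2)$. This form appears in \cite{BDL26}, where it defines a harmonic map to a pseudo-Riemannian symmetric space. We use the fact that, on flat sections, neither the gradient nor the Laplacian of $F$ involves $\br$.

We first show that if $s$ is a flat section on the universal cover and $F(s)$ has a critical point with positive value, then it has no other critical point. The idea of following the gradient flow of such a function is due to Filip \cite{Fil21}, and was also used by Zhang \cite{Zha24}. This uniqueness constrains the position of flat lines and flat planes with respect to the splitting of $\cE$.

We then take two flat sections $s,w$ spanning a plane of signature $(1,1)$, and let $-Q$ be their Gram determinant. For suitable $s$ and $w$, the functions $\delta=Q/F(s)^2$ control $(\sigma_2/\sigma_1)^2$. The main new step is a formula for the divergence of $\delta^p\nabla\log Q$. This divergence is non-positive at infinity for $p=2$, and for $p=1$ in the real case, which forces $\delta^p$ to be integrable. The formula plays the role that the unstable Jacobian has in \cite{PS17}.

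\subsection{Organization of the paper}

Section \ref{sec:Higgs} contains a maximum principle and the equations for flat sections. In Section \ref{sec:Analysis} we study flat lines and flat planes and prove the divergence formula. In Section \ref{sec:Entropy} we integrate this formula and prove the main theorems.

\section{Harmonic metrics and flat sections}\label{sec:Higgs}

In this section we fix the notation and collect the local identities. From now on $(\cE,\varphi)$ is a polystable Higgs bundle of the form \eqref{eq:slice}.

\subsection{Harmonic metrics}

By \cite{Hit87,Sim88} there is a harmonic metric $H$, meaning that $\nabla^H+\varphi+\varphi^*$ is flat, and it is unique up to automorphisms of $(\cE,\varphi)$. The harmonic metrics inducing the standard metric on $\det\cE$ form a symmetric space of non-positive curvature. The gauge transformation $\diag(j,\bar j,1)$, with $j=e^{2i\pi/3}$, multiplies $\varphi$ by $j$, and so acts isometrically on this space. In the real slice it commutes with the involution defined by the orthogonal structure. A finite group of isometries has a fixed point, so we can choose $H$ such that:
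\begin{itemize}
\item[-] the bundles $\cL_+$, $\cL_-$ and $\cV$ are orthogonal;
\item[-] in the real slice, there is a flat antilinear isometric involution $\kappa$ of $\cE$ which exchanges $\cL_+$ and $\cL_-$.
\end{itemize}

Following \cite{BDL26}, the \emph{projected metric} is the conformal metric $g$ on $X$ such that $\be(v)$ has norm $1$ for every unit vector $v$. The section $\be$ is parallel for the Chern and Levi-Civita connections. Distances, areas and gradients on the universal cover $\tX$ are taken for $g$.

To compute at a point, we choose a holomorphic coordinate $z$ in which $g$ agrees with $|dz|^2$ to first order at that point. We evaluate $\be,\mu,\nu$ on $\partial_z$, and write $\partial,\dbar$ for the covariant derivatives along $\partial_z,\partial_{\bar z}$. For real functions one has, at that point,
$$\Delta f=4\dbar\partial f,\qquad \nabla f\cdot\nabla f'=4\re\big(\partial f\,\overline{\partial f'}\big).$$
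We also identify the fibers of $\cL_\pm$ with $\C$ by unit vectors such that $\be=1$. Hermitian products are linear in the first variable.

\subsection{Maximum principle}

The bound $|\mu|^2+|\nu|^2\leq2$ is proved in \cite{BDL26}. We need to bound each term, which we do by the method of Dai and Li \cite{DL20}.

\begin{lem}\label{lem:max}
One has $|\mu|\leq1$ and $|\nu|\leq1$ on $X$.
\end{lem}

\begin{proof}
Hitchin's equation reads $\dbar\partial-\partial\dbar=\Theta$ on $\cE$, where $\Theta=\varphi\varphi^*-\varphi^*\varphi$. On $\cL_+\oplus\cL_-\oplus\cV$,
$$\Theta=\diag\big(|\nu|^2-1,\ 1-|\mu|^2,\ \mu\mu^*-\nu^*\nu\big).$$
A local holomorphic endomorphism $\psi$ satisfies, away from its zeros,
$$\dbar\partial\log|\psi|_H^2\geq\langle[\Theta,\psi],\psi\rangle/|\psi|_H^2,$$
with equality if $\psi$ is a section of a parallel line subbundle. For $\psi=\be(\partial_z)$ we have equality, and the right-hand side is $2-|\mu|^2-|\nu|^2$. For $\psi=\nu(\partial_z)$ the right-hand side is
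$$2|\nu|^2-1-|\nu\mu|^2/|\nu|^2\geq2|\nu|^2-1-|\mu|^2.$$
As $|\nu|=|\nu(\partial_z)|_H/|\be(\partial_z)|_H$, subtracting gives $\dbar\partial\log|\nu|^2\geq3(|\nu|^2-1)$. At a non-zero maximum of $|\nu|$ we get $|\nu|\leq1$. The same computation applies to $\mu$.
\end{proof}

\subsection{Flat sections}

Let $s=(a,b,c)$ be a flat section of $\cL_+\oplus\cL_-\oplus\cV$ over $\tX$. It satisfies
\begin{equation}\label{eq:flat}
\begin{aligned}
\partial a&=-\nu c,&\partial b&=-\be a,&\partial c&=-\mu b,\\
\dbar a&=-\be^*b,&\dbar b&=-\mu^*c,&\dbar c&=-\nu^*a.
\end{aligned}
\end{equation}
We set
$$A=|a|^2,\qquad B=|b|^2,\qquad C=|c|^2,\qquad F=F(s)=A+B-C,$$
and we write $F(s,s')$ for the associated hermitian form.

\begin{lem}\label{lem:identities}
For every flat section:
\begin{itemize}
\item[(i)] $\partial A=-a\bar b-\langle\nu c,a\rangle$, $\ \partial B=-a\bar b-\langle\mu b,c\rangle$, and $\partial F=-2a\bar b$;
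\item[(ii)] $\dbar\partial F=2(A+B)$ and $|\partial\partial F|\leq2(|a|+|b|)|c|$;
\item[(iii)] $\dbar\partial A\geq A+B$ and $\dbar\partial B\geq A+B$.
\end{itemize}
\end{lem}

\begin{proof}
Part (i) follows from \eqref{eq:flat}, which also gives $\partial C=-\langle\mu b,c\rangle-\langle\nu c,a\rangle$. Here $a\bar b$ stands for $\langle\be a,b\rangle$. Since $\be$ is parallel and $\mu,\nu$ are holomorphic,
\begin{align*}
\dbar\langle\be a,b\rangle&=-A-B,&
\partial\langle\be a,b\rangle&=-\langle\be\nu c,b\rangle-\langle\mu\be a,c\rangle,\\
\dbar\langle\nu c,a\rangle&=-|\nu^*a|^2-|\nu c|^2,&
\dbar\langle\mu b,c\rangle&=-|\mu^*c|^2-|\mu b|^2.
\end{align*}
Together with Lemma \ref{lem:max}, this proves (ii) and (iii).
\end{proof}

\section{Analysis for flat lines and flat planes}\label{sec:Analysis}

In this section we use the gradient flow of $F$ to locate certain flat lines and planes with respect to the splitting of $\cE$. We then compute the divergence of the vector field that controls the root entropy.

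\subsection{Critical points}

By Lemma \ref{lem:identities}, $|\nabla F|=4|a||b|$. The critical points of $F$ are therefore the zeros of $a$ and the zeros of $b$. Along a non-constant gradient line we use the value of $F$ as a parameter, and denote derivatives by a prime, so that $f'=\re(\partial f/\partial F)$. Lemmas \ref{lem:max} and \ref{lem:identities} give $|A'-\frac12|\leq\frac{|c|}{2|b|}$ and $|B'-\frac12|\leq\frac{|c|}{2|a|}$. As $B-C=F-A$ and $A-C=F-B$, we obtain
\begin{equation}\label{eq:gradient}
A',\ (B-C)'\ \geq\ \frac12\Big(1-\frac{|c|}{|b|}\Big),\qquad
B',\ (A-C)'\ \geq\ \frac12\Big(1-\frac{|c|}{|a|}\Big).
\end{equation}

\begin{prop}\label{prop:unique}
Let $s$ be a flat section, and let $o\in\tX$ be a critical point of $F$ with $F(o)>0$. Then every descending gradient line converges to $o$. In particular $o$ is the only critical point and $F\geq F(o)$. If $a(o)=0$, then $B-C\geq F(o)$ on $\tX$.
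\end{prop}

\begin{proof}
The inequalities we use are symmetric in $a$ and $b$, so we may assume that $a(o)=0$. Then $|c|<|b|$ at $o$, and Lemma \ref{lem:identities}(ii) gives $|\partial\partial F|<\dbar\partial F$. Hence $o$ is a non-degenerate local minimum. The set $U$ of points whose descending gradient line converges to $o$ is open. Choose a small closed disk $D\subset U$ around $o$, bounded by a level curve of $F$.

Consider a gradient line issued from $o$. The function $B-C$ starts at $F(o)>0$, and by \eqref{eq:gradient} it increases as long as it is positive. So $B-C\geq F(o)$ on the whole line, and by \eqref{eq:gradient} again $A$ is increasing. Since $A$ has a positive minimum on $\partial D$, there is $\eta>0$ such that $|\nabla F|=4\sqrt{AB}\geq\eta$ on $U\setminus D$.

The descending flow thus brings a point $x\in U$ to $D$ in time at most $F(x)/\eta^2$, along a path of length at most $F(x)/\eta$. As $\tX$ is complete, these trajectories pass to the limit when $x$ converges in $\tX$. Hence $U$ is closed, and $U=\tX$.
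\end{proof}

\begin{prop}\label{prop:position}
Let $s$ be a flat section whose value at $o\in\tX$ is a unit vector of $\cL_-$. Then on $\tX$:
\begin{itemize}
\item[(i)] $C\leq\min(A,B)$, and hence $\max(A,B)\leq F\leq|s|^2\leq3F$;
\item[(ii)] $4A\geq F-1$ and $4B\geq F$;
\item[(iii)] $F\geq\max\big(1,\frac14e^{d(o,\cdot)}\big)$.
\end{itemize}
\end{prop}

\begin{proof}
By Proposition \ref{prop:unique} we have $F\geq1$ and $B-C\geq1$, the function $A$ is positive away from $o$, and it is enough to argue along a gradient line issued from $o$.

(i) Let $f=C-A$. Wherever $f>0$, the inequalities \eqref{eq:gradient} give
$$f'\leq\frac{f}{2|a|(|a|+|c|)}\leq\frac{f}{4A}.$$
If $f$ is positive at some point of the line, Gr\"onwall's lemma shows that it is positive all the way back to $o$. Near $o$, by \eqref{eq:flat} and Lemma \ref{lem:identities},
$$A\sim|z|^2,\qquad F-1\sim2|z|^2,\qquad C=O(|z|^2).$$
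So $4A\geq\frac32(F-1)$ near $o$, and $f/(F-1)^{2/3}$ is non-increasing there. This quantity is positive and tends to $0$ at $o$, which is a contradiction. Thus $C\leq A$. The other inequalities follow from $F=A+(B-C)=B+(A-C)$ and $|s|^2=F+2C$.

(ii) Wherever $F>4A$, part (i) gives $B=F-A+C>3A+C\geq4C$, so that $A'\geq\frac14$ by \eqref{eq:gradient}. Hence $F-4A$ is non-increasing wherever it is positive, and it starts at $1$. In the same way $F-4B$ is non-increasing wherever it is positive, and it starts at $-3$.

(iii) By (ii), $|\nabla F|\geq\sqrt{F(F-1)}$. The gradient line from $o$ to $x$ has length at most
$$\int_1^{F(x)}\frac{dt}{\sqrt{t(t-1)}}\leq\log\big(4F(x)\big).\qedhere$$
\end{proof}

\subsection{Flat planes}

Let $s,w$ be flat sections, and set
$$F=F(s),\qquad Q=|F(s,w)|^2-F(s)F(w),\qquad\delta=\frac{Q}{F^2}.$$

\begin{defn}
The pair $(s,w)$ is \emph{admissible} if $F>0$ and $Q>0$ on $\tX$. It is a \emph{standard pair at $o$} if $s(o)$ is a unit vector of $\cL_-$ and $w(o)$ is a unit vector of $\cV$.
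\end{defn}

For an admissible pair, the plane spanned by $s$ and $w$ has signature $(1,1)$ at every point. It has there a basis $(s_1,s_2)$ with
$$s_1=s/\sqrt F,\qquad F(s_1,s_2)=0,\qquad F(s_2)=-1,$$
in which $s_2$ is unique up to a phase. We write $s_i=(a_i,b_i,c_i)$, we denote by $A_i,B_i,C_i$ the squared norms of these components, and we set
$$\epsilon_a=A_1-A_2,\qquad\epsilon_b=B_1-B_2.$$
These are smooth functions on $\tX$, which depend only on the flag $\langle s\rangle\subset\langle s,w\rangle$. Note that $A_1+B_1=1+C_1\geq1$.

\begin{prop}\label{prop:planes}
A standard pair is admissible, and it satisfies
\begin{equation}\label{eq:planes}
0\leq A_2\leq A_1\leq1,\qquad0\leq B_2\leq B_1\leq1,\qquad|s_1|^2\leq3,\qquad|s_2|^2\leq5.
\end{equation}
In particular $|s\wedge w|^2\leq15\,Q$.
\end{prop}

\begin{proof}
Everything is clear at $o$, so let $x\neq o$. Each flat section $u$ in $\Pi=\langle s,w\rangle$ has vanishing $\cL_+$-component at $o$, so that $o$ is a critical point of $F(u)$. Proposition \ref{prop:unique}, applied at $x$, gives the following.
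\begin{itemize}
\item[$(*)$] If the $\cL_+$-component or the $\cL_-$-component of $u\in\Pi$ vanishes at $x$, then $F(u)\leq0$ at $x$.
\end{itemize}

We know that $F(s)>0$. Suppose that $F$ is positive semi-definite on $\Pi$ at $x$. Choose non-zero $u_+,u_-\in\Pi$ such that the $\cL_\pm$-component of $u_\pm$ vanishes at $x$. By $(*)$ both belong to the kernel of the form, which is at most a line. Then $u_+(x)\in\cV$, so that $F(u_+)<0$ at $x$, a contradiction. Hence the pair is admissible.

Applying $(*)$ to the vectors $a_2s_1-a_1s_2$ and $b_2s_1-b_1s_2$ gives $A_2\leq A_1$ and $B_2\leq B_1$. The bounds on $s_1$ come from Proposition \ref{prop:position}(i), and $|s_2|^2=1+2(A_2+B_2)\leq5$. Finally $|s\wedge w|^2=Q\,|s_1\wedge s_2|^2$.
\end{proof}

\subsection{The divergence formula}

\begin{prop}\label{prop:div}
For an admissible pair one has
\begin{equation}\label{eq:logQ}
\begin{gathered}
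\partial\log F=-2a_1\bar b_1,\qquad\partial\log Q=-2(a_1\bar b_1-a_2\bar b_2),\\
\Delta\log Q=8(\epsilon_a+\epsilon_b-2\epsilon_a\epsilon_b).
\end{gathered}
\end{equation}
For every $p>0$,
\begin{equation}\label{eq:div}
\dv\big(\delta^p\,\nabla\log Q\big)=-8\,\delta^p\,\Phi_p,
\end{equation}
where
$$\Phi_p=(2pB_1-1)\,\epsilon_a+(2pA_1-1)\,\epsilon_b-2(p-1)\,\epsilon_a\epsilon_b.$$
\end{prop}

\begin{proof}
Fix a point, and extend the vectors $s_1,s_2$ at this point to flat sections. Their Gram matrix $M=(F(s_i,s_j))$ has determinant a constant multiple of $Q$, and equals $J=\diag(1,-1)$ at the point. Polarizing Lemma \ref{lem:identities} gives
$$\partial M_{ij}=-2a_i\bar b_j,\qquad\dbar M_{ij}=-2b_i\bar a_j,\qquad\dbar\partial M_{ij}=2(a_i\bar a_j+b_i\bar b_j).$$
Thus $\partial\log Q=\tr(J\,\partial M)=-2(a_1\bar b_1-a_2\bar b_2)$, and
$$\dbar\partial\log Q=\tr(J\,\dbar\partial M)-\tr(J\,\dbar M\,J\,\partial M)=2(\epsilon_a+\epsilon_b)-4\epsilon_a\epsilon_b.$$
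This proves \eqref{eq:logQ}. It follows that $\partial\log\delta=2(a_1\bar b_1+a_2\bar b_2)$, so
$$\nabla\log\delta\cdot\nabla\log Q=-16(A_1B_1-A_2B_2)=-16(B_1\epsilon_a+A_1\epsilon_b-\epsilon_a\epsilon_b).$$
The left-hand side of \eqref{eq:div} is $\delta^p(\Delta\log Q+p\,\nabla\log\delta\cdot\nabla\log Q)$, which gives the result.
\end{proof}

For a standard pair, \eqref{eq:planes} implies that $|a_2\bar b_2|\leq|a_1\bar b_1|\leq1$. Hence
\begin{equation}\label{eq:lipschitz}
|\nabla\log F|\leq4,\qquad|\nabla\log Q|\leq8,\qquad|\nabla\log\delta|\leq8,\qquad\nabla F\cdot\nabla Q\geq0.
\end{equation}

\section{Entropy and regularity}\label{sec:Entropy}

In this section we determine the sign of $\Phi_p$ at infinity, and deduce that $\delta^p$ is integrable. We then compare $\delta$ with the gap between the first two singular values, and prove the main theorems.

\subsection{Limit pairs}

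Fix a standard pair $(s,w)$ at $o$, and let $x_k\in\tX$ tend to infinity. Choose $\gamma_k\in\Gamma$ such that $\gamma_k^{-1}x_k$ stays bounded. Extend the vectors $s_1,s_2$ at $x_k$ to flat sections, and pull these back by $\gamma_k$. By \eqref{eq:planes} the resulting pairs of flat sections are bounded, so a subsequence converges. We call any pair obtained in this way a \emph{limit pair} of $(s,w)$.

The functions $F$ and $Q$ of the $k$-th pair equal $1$ at $\gamma_k^{-1}x_k$, and their logarithms are uniformly Lipschitz by \eqref{eq:lipschitz}. So a limit pair is admissible. Its functions $A_i$, $B_i$ and $\Phi_p$ are locally uniform limits of translates of those of $(s,w)$. It therefore satisfies \eqref{eq:planes} and, by Proposition \ref{prop:position}(ii) and (iii),
\begin{equation}\label{eq:quarter}
A_1\geq\tfrac14,\qquad B_1\geq\tfrac14.
\end{equation}

\begin{lem}\label{lem:sign}
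For every limit pair:
\begin{itemize}
\item[(i)] the function $\epsilon_a+\epsilon_b$ is not identically zero;
\item[(ii)] the function $\Phi_2$ is non-negative and not identically zero;
\item[(iii)] if $A_1=B_1$ on $\tX$ and $\br\neq0$, then $\Phi_1$ is non-negative and not identically zero.
\end{itemize}
\end{lem}

\begin{proof}
(i) Suppose that $\epsilon_a=\epsilon_b=0$ on $\tX$. Then $\log Q$ is harmonic by \eqref{eq:logQ}. At a given point, choose the phase of $s_2$ so that $a_2=a_1$. The vector $u=s_1-s_2$ satisfies $F(u)=0$ and has no $\cL_+$-component, so $|u|^2=2|b_1-b_2|^2$. Hence
$$1=F(u,s_1)\leq|u|\,|s_1|\leq\sqrt6\,|b_1-b_2|.$$
By \eqref{eq:logQ} and \eqref{eq:quarter}, $|\partial\log Q|=2|a_1||b_1-b_2|\geq1/\sqrt6$. The $(1,0)$-part of $d\log Q$ is thus a holomorphic one-form defining a complete flat conformal metric on $\tX$. This is impossible, as $\tX$ is a disk.

(ii) At a point where $\epsilon_a\geq\epsilon_b$, write
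$$\Phi_2=(4B_1-1)(\epsilon_a-\epsilon_b)+\big(4A_1+4B_1-2-2\epsilon_a\big)\,\epsilon_b.$$
Since $\epsilon_a\leq A_1$ and $A_1+B_1\geq1$, the coefficient of $\epsilon_b$ in the last term is at least $2B_1\geq\frac12$. So
$$\Phi_2\geq(4B_1-1)(\epsilon_a-\epsilon_b)+\tfrac12\epsilon_b\geq0.$$
The symmetric inequality holds where $\epsilon_b\geq\epsilon_a$.

Suppose that $\Phi_2$ vanishes identically. Then $\min(\epsilon_a,\epsilon_b)=0$ everywhere, and $4B_1=1$ on the open set $\{\epsilon_a>0\}$. The first section of the limit pair satisfies $4B-F=0$ on this set. But Lemma \ref{lem:identities} gives $\dbar\partial(4B-F)\geq2(A+B)>0$, so the set is empty. In the same way $\{\epsilon_b>0\}$ is empty, which contradicts (i).

(iii) If $A_1=B_1$, then $2A_1-1=2B_1-1=C_1$, so that
$$\Phi_1=C_1\,(\epsilon_a+\epsilon_b)\geq0.$$
Suppose that $\Phi_1$ vanishes identically. By (i), the component $c$ of the first section vanishes on a non-empty open set. On this set \eqref{eq:flat} gives $\mu b=0$ and $\nu^*a=0$. As $a$ and $b$ do not vanish and $\mu,\nu$ are holomorphic, we get $\br=0$.
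\end{proof}

\subsection{Integrability}

\begin{prop}\label{prop:integrable}
Let $(s,w)$ be a standard pair at $o$ and let $p>0$. Assume that, for each of its limit pairs, $\Phi_p$ is non-negative and not identically zero. Then there exists $\tau>0$ such that
$$\int_{\tX}\delta^p\,e^{\tau d(o,\cdot)}<\infty\qquad\text{and}\qquad\sum_{\gamma\in\Gamma}\delta(\gamma o)^p\,e^{\tau d(o,\gamma o)}<\infty.$$
Moreover $\delta$ tends to $0$ at infinity.
\end{prop}

\begin{proof}
The function $\Phi_p$ of the pair $(s,w)$ is bounded. Let $\Phi^+$ and $\Phi^-$ be its positive and negative parts. The hypothesis has two consequences. First, $\Phi^-$ tends to $0$ at infinity. Second, there are $R,\eta_0>0$ and a compact set $Z$ such that
$$\int_{B(x,R)}\Phi^+\geq\eta_0\qquad\text{for all }x\notin Z.$$
Indeed, otherwise there would be $x_k\to\infty$ with $\int_{B(x_k,k)}\Phi^+\leq1/k$, and this sequence would produce a limit pair with $\Phi_p\leq0$.

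For $0<\tau\leq1$ and $T\geq1$, set
$$\chi=e^{\tau d(o,\cdot)}\min\big(1,(T/F)^m\big),\qquad\psi=\chi\,\delta^p.$$
The function $\delta$ and the area of balls grow at most exponentially. By Proposition \ref{prop:position}(iii), we can therefore fix $m>0$ such that $\psi$ is integrable for all $\tau$ and $T$. By \eqref{eq:lipschitz}, $\log\psi$ is $L$-Lipschitz with $L=1+4m+8p$.

The locally Lipschitz vector field $\chi\,\delta^p\,\nabla\log Q$ is integrable and has integrable divergence. As $\tX$ is complete, this divergence has integral zero. Using \eqref{eq:div}, and then the inequalities $\nabla F\cdot\nabla Q\geq0$ and $|\nabla\log Q|\leq8$, we obtain
\begin{equation}\label{eq:upper}
\int_{\tX}\psi\,\Phi_p=\frac18\int_{\tX}\psi\ \nabla\log\chi\cdot\nabla\log Q\ \leq\ \tau\int_{\tX}\psi.
\end{equation}

We now bound the left-hand side from below. Let $V$ be an upper bound for the area of balls of radius $R$. By Fubini's theorem,
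$$\eta_0\int_{\tX\setminus Z}\psi\ \leq\ \int_{\tX}\Big(\psi(x)\int_{B(x,R)}\Phi^+\Big)dx\ \leq\ Ve^{LR}\int_{\tX}\psi\,\Phi^+.$$
Set $\eta=\eta_0e^{-LR}/V$, and enlarge $Z$ so that $\Phi^-\leq\eta/2$ outside of $Z$. On $Z$ we have $\psi\leq e^{d(o,\cdot)}\delta^p$. So there is a constant $K$, independent of $\tau$ and $T$, such that
$$\int_{\tX}\psi\,\Phi_p\geq\frac\eta2\int_{\tX}\psi-K.$$
For $\tau=\min(1,\eta/4)$, this inequality and \eqref{eq:upper} give $\int\psi\leq4K/\eta$. Letting $T\to\infty$ proves that the integral in the statement is finite. The other two assertions follow, since $\log\delta$ is Lipschitz and $\Gamma$ acts freely and cocompactly on $\tX$.
\end{proof}

\subsection{Singular values}

Fix $o\in\tX$. For $x\in\tX$, let $\sigma_1(x)\geq\dots\geq\sigma_N(x)$ be the singular values of the flat parallel transport $\cE_o\to\cE_x$ for the harmonic metric. Their product is $1$. At $x=\gamma o$ they are the singular values of $\rho(\gamma)^{-1}$ for the metric $H_o$.

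Choose standard pairs $(s,w_j)$ at $o$ such that $w_1(o),\dots,w_{N-2}(o)$ is an orthonormal basis of $\cV_o$. Let $\delta_j$ be the function $\delta$ of $(s,w_j)$, and put $\delta_*=\sum_j\delta_j$. We write $|u|_x$ for the norm at $x$ of a flat section $u$.

\begin{lem}\label{lem:singular}
If $d(o,x)\geq3$, then at $x$ one has
$$\sigma_1\leq17\,|s|_x\qquad\text{and}\qquad\frac{\sigma_2}{\sigma_1}\leq24\sqrt{\delta_*}+85\,\frac{\sigma_N}{\sigma_1}.$$
\end{lem}

\begin{proof}
Let $w$ be a flat section whose value at $o$ is a unit vector of $\cV$. For $|t|<1$, the point $o$ is a critical point of $F(s+tw)$ with positive value. By Proposition \ref{prop:unique}, at $x$ we have $F(s+tw)>0$, and the $\cL_\pm$-components of $s+tw$ do not vanish. So the $\cL_\pm$-components of $w$ at $x$ are no longer than those of $s$. Letting $t\to\pm1$ and adding, we also get $F(w)\geq-F(s)$ at $x$. Hence
$$|w|_x^2\leq2(A+B)+F(s)\leq3|s|_x^2.$$
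It follows that every $v_0$ in the hyperplane $W=\langle s,w_1,\dots,w_{N-2}\rangle$ satisfies $|v_0|_x\leq2|s|_x|v_0|_o$.

Let $u$ be a flat section whose value at $x$ is a unit vector of $\cL_-$. We apply Proposition \ref{prop:position} to $u$, with base point $x$. At $o$ we have $F(u)\geq2$, so the $\cL_+$-component of $u$ has squared norm at least $F(u)/8\geq|u|_o^2/24$. Every flat section $v$ with $|v|_o=1$ can thus be written as
$$v=tu+v_0,\qquad|t|\leq5/|u|_o,\qquad v_0\in W,\qquad|v_0|_o\leq6.$$
Since $|u|_o\geq1$ and $|s|_x\geq1$, we get $|v|_x\leq17|s|_x$, which is the first inequality. Exchanging $o$ and $x$ gives $1/\sigma_N\leq17|u|_o$, so that $|t|\leq85\,\sigma_N$.

By Proposition \ref{prop:planes}, the distance from $w_j(x)$ to the line $\C s(x)$ is
$$\frac{|s\wedge w_j|_x}{|s|_x}\leq\sqrt{15\,\delta_j}\ \frac{F(s)}{|s|_x}\leq\sqrt{15\,\delta_j}\ \sigma_1.$$
The distance from $v(x)$ to this line is therefore at most $85\,\sigma_N+6\sqrt{15\,\delta_*}\,\sigma_1$. This holds for all $v$ with $|v|_o=1$, and $\sigma_2$ is the distance in operator norm from the parallel transport to the maps of rank at most one. The second inequality follows.
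\end{proof}

\begin{prop}\label{prop:compare}
The ratio $\sigma_2/\sigma_1$ tends to $0$ at infinity, and outside of a compact subset of $\tX$ one has $\sigma_2/\sigma_1\leq48\sqrt{\delta_*}$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:sign}(ii) and Proposition \ref{prop:integrable}, $\delta_*$ tends to $0$ at infinity. We also have $\sigma_N\leq1$, and $\sigma_1\geq|s|$ tends to infinity. So $\sigma_2/\sigma_1\to0$ by Lemma \ref{lem:singular}.

The dual Higgs bundle $(\cE^*,-\varphi^t)$ is again of the form \eqref{eq:slice}, with $\cL_\mp^*$ in place of $\cL_\pm$, and it defines the dual flat connection. Applying what we just proved to it gives $\sigma_N/\sigma_{N-1}\to0$. As $N\geq3$, we get $\sigma_N/\sigma_2\to0$. The last term in Lemma \ref{lem:singular} is thus eventually at most $\frac12\,\sigma_2/\sigma_1$.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Theorem \ref{thm:complex}]
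By Lemma \ref{lem:sign}(ii), Proposition \ref{prop:integrable} applies with $p=2$ to each pair $(s,w_j)$. Combining it with Proposition \ref{prop:compare}, we find $\tau>0$ such that
$$\sum_{\gamma\in\Gamma}\Big(\frac{\sigma_2}{\sigma_1}(\gamma o)\Big)^4e^{\tau d(o,\gamma o)}<\infty.$$
The distance $d(o,\gamma o)$ is comparable to $|\gamma|$, and is unchanged when $\gamma$ is replaced by $\gamma^{-1}$. So the series of the theorem converges, for a possibly smaller $\tau$.

Its terms are bounded, which is the Anosov property. Moreover $\log\frac{\sigma_1}{\sigma_2}(\rho(\gamma))\leq K|\gamma|$ for some $K>0$. Hence $h(\rho)\leq4-\tau/K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:real}]
Suppose first that $\br=0$. By the proof of Lemma \ref{lem:max}, the metric $g$ has curvature $-4$. Along a unit speed geodesic with velocity $v$, the endomorphism $\be(v)+\be(v)^*$ is parallel for the Chern connection, and its eigenvalues are $1,0,\dots,0,-1$. So $\sigma_1/\sigma_2=e^{d(o,\cdot)}$, and $h(\rho)$ is the volume entropy of $g$, which is $2$.

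Suppose now that $\br\neq0$. The section $\kappa s$ is flat and has the same norm as $s$. By Lemma \ref{lem:singular} and Proposition \ref{prop:compare},
$$\frac{|s\wedge\kappa s|_x}{|s|_x^2}\leq17^2\,\frac{\sigma_2}{\sigma_1}(x)\longrightarrow0\qquad\text{as }x\to\infty.$$
The first section of any limit pair of $(s,w_j)$ is therefore proportional to its image by $\kappa$. Since $\kappa$ is an isometry exchanging $\cL_+$ and $\cL_-$, this limit pair satisfies $A_1=B_1$.

By Lemma \ref{lem:sign}(iii), Proposition \ref{prop:integrable} applies with $p=1$. As in the previous proof, the series converges with the exponent $2$ for some $\tau>0$, and $h(\rho)<2$.
\end{proof}

For the corollary we use the following result of Pozzetti, Sambarino and Wienhard \cite[Theorem B and Theorem 3.1]{PSW23}. The Hausdorff dimension of the limit set of a projective Anosov representation, real or complex, is at most its affinity exponent. This exponent is at most $h(\rho)$. For $\SL(3,\R)$, it is at most $1+t$ whenever $0<t\leq1$ and
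\begin{equation}\label{eq:affinity}
\sum_{\gamma\in\Gamma}\frac{\sigma_2}{\sigma_1}(\rho(\gamma))\Big(\frac{\sigma_3}{\sigma_1}(\rho(\gamma))\Big)^t<\infty.
\end{equation}

\begin{proof}[Proof of Corollary \ref{cor:dim}]
The first two bounds follow from Theorems \ref{thm:complex} and \ref{thm:real}, except for the second one when $\br=0$. In that case $\Lambda_\rho$ is a projective line, and has dimension $1$.

Now consider the real slice with $N=3$ and $\br\neq0$. The limit set is a topological circle, so $1\leq h(\rho)<2$. The general term of \eqref{eq:affinity} is
$$\Big(\frac{\sigma_2}{\sigma_1}\Big)^{1+t}\Big(\frac{\sigma_3}{\sigma_2}\Big)^{t}\leq\Big(\frac{\sigma_2}{\sigma_1}\Big)^{1+2t}+\Big(\frac{\sigma_3}{\sigma_2}\Big)^{1+2t}.$$
The ratio $\sigma_3/\sigma_2$ for $\rho(\gamma)$ equals the ratio $\sigma_2/\sigma_1$ for $\rho(\gamma^{-1})$. So \eqref{eq:affinity} holds as soon as $1+2t>h(\rho)$, and $\dim_H\Lambda_\rho\leq(1+h(\rho))/2$.
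\end{proof}

\end{document}
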